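\documentclass[12pt,oneside,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,width=16.2cm,top=3cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\bE}{\boldsymbol{E}}
\newcommand{\bb}{\boldsymbol{b}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\tr}{Tr}

\begin{document}

\title[Berezin--Toeplitz operators with $\cC^k$ symbols]
{A short proof of the semi-classical expansion for
Berezin--Toeplitz operators with $\cC^k$ symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
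We give a short proof of the theorem of Barron, Ma, Marinescu and
Pinsonnault on the product of Toeplitz operators with $\cC^k$ symbols
on a compact symplectic manifold. The smooth expansion is applied to
finitely many fixed symbols, and the error is bounded by Schur's test.
We also recover their asymptotics for kernels, traces and norms.
\end{abstract}

\maketitle
\setcounter{section}{-1}
\tableofcontents

\section{Introduction}

This note shows that the Berezin--Toeplitz calculus for symbols of
class $\cC^k$ follows by an elementary argument from the calculus for
smooth symbols and the decay of the Bergman kernel.

Berezin--Toeplitz quantization goes back to Berezin \cite{Be} and to
Boutet de Monvel--Guillemin \cite{BG}. It assigns to an observable $f$
on a prequantized compact symplectic manifold $X$ the operators
$T_{f,p}=P_pfP_p$, where $P_p$ projects onto the quantum space at
level $p$. For smooth $f$ and $g$ there is an expansion in operator
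norm
\begin{equation}\label{e:intro}
T_{f,p}T_{g,p}=\sum_{r=0}^m p^{-r}T_{C_r(f,g),p}+O(p^{-m-1}).
\end{equation}
It is due to Bordemann--Meinrenken--Schlichenmaier \cite{BMS} and
Schlichenmaier \cite{Sch} for K\"ahler manifolds, and to Ma--Marinescu
\cite{MM08} for the spin$^c$ Dirac operator twisted by a vector
bundle.

Barron--Ma--Marinescu--Pinsonnault \cite[Theorem 3.1]{BMMP} proved
that for $f,g$ of class $\cC^k$ the expansion \eqref{e:intro} persists
for $m<\lfloor k/2\rfloor$, and that it holds with remainder
$o(p^{-k/2})$ for $m=\lfloor k/2\rfloor$. They extend the full
off-diagonal expansion of the Toeplitz kernel to $\cC^k$ symbols,
compose two such expansions, and match the coefficients with those of
the smooth case. Later, Charles--Polterovich \cite{CP} found sharp
bounds for the first remainders. Charles \cite[Theorem 1.6]{Ch},
working with scalar symbols in his own calculus of kernels, bounded the
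remainder in \eqref{e:intro} for every $m$ in terms of $2m+2$
derivatives of the symbols. For projective spaces, optimal estimates
are given in \cite{ARS}.

Our proof of the theorem of \cite{BMMP} does not expand any kernel off
the diagonal. To evaluate the remainder operator at a point $x$, we
replace $f$ and $g$ by smooth symbols with the same $k$-jets at $x$.
These can be taken from \emph{one finite-dimensional space, independent
of $x$, $f$ and $g$}. As $x$ varies, the replaced remainder is
therefore a combination of finitely many fixed smooth remainders, with
bounded scalar functions of $x$ as coefficients. Each of these is
small in operator norm by \eqref{e:intro}. The error made in the
replacement is $O(p^{-k/2})$, because the Bergman kernel is
concentrated at distance $p^{-1/2}$ from the diagonal. All values of
$k$ are treated at once.

The results we quote concern only the Bergman kernel and individual
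smooth symbols, and they are also inputs to \cite{BMMP}. In particular,
\eqref{e:intro}, which defines the coefficients $C_r$, is used with no
information on how its constant depends on $f$ and $g$. Freezing
coefficients is a classical device, and Taylor expansion combined with
Schur's test is used in \cite{MM08,BMMP,CP}. What we add is the
reduction to finitely many smooth symbols, which makes the kernel
calculus of those papers unnecessary for the passage to $\cC^k$.

Section \ref{s1} fixes the setting and states the quoted results.
Section \ref{s2} proves the main theorem. Sections \ref{s3} and
\ref{s4} treat kernels, traces and norms. Statements in \cite{BMMP,Ch,
MM15} are numbered as in the arXiv versions.

\section{Quantization with smooth symbols}\label{s1}

\subsection{The setting and the Bergman kernel}

Let $(X,\omega)$ be a compact symplectic manifold of dimension $2n$.
Treating components separately, we take $X$ connected. Fix an
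$\omega$-compatible almost complex structure $J$ and any $J$-invariant
Riemannian metric, with distance $d$ and volume form $dv_X$. Let $L$
and $E$ be Hermitian bundles with Hermitian connections, where $L$ has
rank one and $\frac{\sqrt{-1}}{2\pi}R^L=\omega$. Put
$\bE=\Lambda^\bullet(T^{*(0,1)}X)\otimes E$. Let $D_p$ be the spin$^c$
Dirac operator on $L^p\otimes\bE$, and let $P_p$ be the orthogonal
projection of $L^2(X,L^p\otimes\bE)$ onto $\Ker(D_p)$. Its smooth
kernel with respect to $dv_X$ is $P_p(x,y)$.

A \emph{symbol} is a section $f\in L^\infty(X,\End(E))$, and
$T_{f,p}=P_pfP_p$. We abbreviate $\cC^k=\cC^k(X,\End(E))$ and
$\|f\|_{\cC^k}=\sum_{j\leqslant k}\sup|\nabla^jf|$. Linear maps between
fibers, and operators on $L^2$, carry the operator norm.

\begin{theorem}[{\cite[Theorem 0.1]{MM15}, cf.\ \cite{DLM}}]\label{t:decay}
There are $C,c,p_0>0$ such that
$|P_p(x,y)|\leqslant Cp^ne^{-c\sqrt p\,d(x,y)}$ for all $x,y\in X$ and
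$p\geqslant p_0$.
\end{theorem}

From now on $p\geqslant p_0$. The weight
$w_p(x,y)=1+\sqrt p\,d(x,y)$ satisfies
\begin{equation}\label{e:w}
w_p(x,z)\leqslant w_p(x,y)\,w_p(y,z).
\end{equation}
A ball of radius $t$ has volume at most $Ct^{2n}$, so
Theorem \ref{t:decay} gives, for each $N\in\N$,
\begin{equation}\label{e:mom}
|P_p(x,y)|\leqslant Cp^n,\qquad
\int_X|P_p(x,y)|\,w_p(x,y)^N\,dv_X(y)\leqslant C_N.
\end{equation}
We need only \eqref{e:mom}, which also follows from the results of
\cite{DLM} used in \cite{BMMP}.

Let $e_x$ be evaluation at $x$ on $\Ker(D_p)$. If $A=P_pAP_p$, then
$A(x,x)=e_xAe_x^*$, and in particular $P_p(x,x)=e_xe_x^*$. Hence
\begin{equation}\label{e:diag}
|A(x,x)|\leqslant\|A\|\,|P_p(x,x)|\leqslant Cp^n\|A\|.
\end{equation}

\subsection{The smooth expansions}

In the next two statements the implied constants may depend on the
symbols in any way.

\begin{theorem}[{\cite[Theorem 1.1]{MM08}}]\label{t:smooth}
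There are bidifferential operators $C_r$ with smooth coefficients, with
$C_0(f,g)=fg$, such that for all $f,g\in\cC^\infty$ and $m\in\N$ the
operator
\begin{equation}\label{e:R}
R_{m,p}(f,g):=T_{f,p}T_{g,p}-\sum_{r=0}^mp^{-r}T_{C_r(f,g),p}
\end{equation}
has norm $O(p^{-m-1})$. For scalar $f,g$ one has
$C_1(f,g)-C_1(g,f)=\sqrt{-1}\{f,g\}$, with the Poisson bracket of
$(X,2\pi\omega)$.
\end{theorem}

Define $\rho>0$ by $\omega^n/n!=\rho\,dv_X$, and put
$\bb_0=\rho\,I_{\C\otimes E}$, where $I_{\C\otimes E}$ is the
projection of $\bE$ onto its part of degree zero.

\begin{theorem}[{\cite[Lemma 4.6]{MM08}, \cite[Lemma 7.2.4]{MM07}}]
\label{t:smoothdiag}
For $f\in\cC^\infty$ there are smooth sections $\bb_{r,f}$ of
$\End(\bE)$, with $\bb_{0,f}=f\bb_0$, such that for each $m\in\N$,
uniformly on $X$,
\[
p^{-n}T_{f,p}(x,x)=\sum_{r=0}^m\bb_{r,f}(x)p^{-r}+O(p^{-m-1}).
\]
\end{theorem}

The following order bounds give a meaning to the coefficients for
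$\cC^k$ symbols. They belong to the smooth theory, and \cite{BMMP}
takes them from \cite{MM08}. We include a proof for completeness.

\begin{lemma}\label{l:order}
The map $f\mapsto\bb_{r,f}$ is a differential operator of order at most
$2r$, and $C_r$ has total order at most $2r$.
\end{lemma}

\begin{proof}
Fix $x$, and let $f,g\in\cC^\infty$ be $O(d(x,\cdot)^a)$ and
$O(d(x,\cdot)^b)$ respectively, with $a,b\in\N$. In the integrals
giving the kernels below, use $d\leqslant p^{-1/2}w_p$ and bound the
last Bergman kernel by $Cp^n$. By \eqref{e:w} and \eqref{e:mom},
\begin{equation}\label{e:van}
T_{f,p}(x,x)=O(p^{n-a/2}),\qquad
(T_{f,p}T_{g,p})(x,x)=O(p^{n-(a+b)/2}).
\end{equation}
Thus $\bb_{r,f}(x)=0$ if $a>2r$. So $\bb_{r,f}(x)$, which is linear in
$f$, depends only on the $2r$-jet of $f$ at $x$. This is the first
assertion.

For the second we use induction on $r$. Let $a+b>2r$. For $s<r$ we have
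$C_s(f,g)=O(d(x,\cdot)^{a+b-2s})$, so \eqref{e:van} gives
$p^{-s}T_{C_s(f,g),p}(x,x)=O(p^{n-(a+b)/2})$. Also
$R_{r,p}(f,g)(x,x)=O(p^{n-r-1})$ by \eqref{e:diag}. Now \eqref{e:R}
shows that $p^{-n}T_{C_r(f,g),p}(x,x)\to0$, that is, $C_r(f,g)(x)=0$.
Taking for $f,g$ local monomials centered at $x$ times constant
matrices, we see that the coefficients of $C_r$ of total order greater
than $2r$ vanish at $x$.
\end{proof}

\section{Products of Toeplitz operators with $\cC^k$ symbols}\label{s2}

By Lemma \ref{l:order}, formula \eqref{e:R} defines a bilinear map
$R_{m,p}$ on $\cC^k\times\cC^k$ whenever $2m\leqslant k$. The main
result is the following theorem of \cite[Theorem 3.1]{BMMP}.

\begin{theorem}\label{t:main}
Let $k\in\N$, $f,g\in\cC^k(X,\End(E))$ and
$0\leqslant m\leqslant\lfloor k/2\rfloor$. As $p\to\infty$,
\[
\Big\|T_{f,p}T_{g,p}-\sum_{r=0}^mp^{-r}T_{C_r(f,g),p}\Big\|=
\begin{cases}
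o(p^{-k/2})&\text{if }m=\lfloor k/2\rfloor,\\
O(p^{-m-1})&\text{if }m<\lfloor k/2\rfloor.
\end{cases}
\]
The first estimate is uniform on compact subsets of $\cC^k$, and the
second on bounded subsets.
\end{theorem}

The proof rests on two elementary lemmas. In this section, constants
depend only on $k$ and the geometric data.

\begin{lemma}\label{l:taylor}
There are $\varphi_1,\dots,\varphi_N\in\cC^\infty$ with the following
property. For every $f\in\cC^k$ and $x\in X$ there are complex numbers
$a_i(x)$, with $|a_i(x)|\leqslant C\|f\|_{\cC^k}$, such that
$f_x:=\sum_ia_i(x)\varphi_i$ has the same $k$-jet as $f$ at $x$.
Moreover $\|f_x\|_{\cC^k}\leqslant C\|f\|_{\cC^k}$, and
\begin{equation}\label{e:taylor}
|\nabla^j(f-f_x)(y)|\leqslant C\|f\|_{\cC^k}\,d(x,y)^{k-j},
\qquad 0\leqslant j\leqslant k,\quad y\in X.
\end{equation}
\end{lemma}

\begin{proof}
Take finitely many charts trivializing $E$, each with a cut-off
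function, such that the interiors of the sets where the cut-offs equal
$1$ cover $X$. Let the $\varphi_i$ be the products of a cut-off, a
monomial of degree at most $k$, and an elementary matrix. Their
$k$-jets span the jet bundle $J^k(\End(E))$ at every point. The
resulting surjection $X\times\C^N\to J^k(\End(E))$ has a smooth right
inverse, which is bounded since $X$ is compact. Applying it to the
$k$-jet of $f$ at $x$ gives the $a_i(x)$, and the bound on
$\|f_x\|_{\cC^k}$ follows. This bound is \eqref{e:taylor} for $j=k$.
For $j<k$, the derivative $\nabla^j(f-f_x)$ vanishes at $x$, and we
integrate the bound for $j+1$ along a minimizing geodesic from $x$
to $y$.
\end{proof}

Let $K_p$ be the integral operator on scalar functions with kernel
\[
K_p(x,y)=|P_p(x,y)|\,w_p(x,y)^k.
\]

\begin{lemma}\label{l:schur}
The norm of $K_p$ on $L^2(X)$ is bounded independently of $p$. If
$x\in X$ and the symbols $u,h$ satisfy $|u|\leqslant w_p(x,\cdot)^k$ and
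$|h|\leqslant1$, then for every $s\in L^2(X,L^p\otimes\bE)$,
\[
|T_{u,p}s|(x)\leqslant(K_p^2|s|)(x),\qquad
|T_{u,p}T_{h,p}s|(x),\ |T_{h,p}T_{u,p}s|(x)\leqslant(K_p^3|s|)(x).
\]
\end{lemma}

\begin{proof}
The kernel $K_p(x,y)$ is symmetric, and its integral in $y$ is bounded
by \eqref{e:mom}. Schur's test gives the first assertion. Next, by
\eqref{e:w},
\begin{align*}
|P_p(x,y)u(y)|&\leqslant K_p(x,y),\\
|P_p(x,y)h(y)P_p(y,z)u(z)|&\leqslant K_p(x,y)K_p(y,z).
\end{align*}
Insert these bounds in the integrals for $P_puP_ps$, $P_puP_phP_ps$ and
$P_phP_puP_ps$ at $x$, and bound each remaining Bergman kernel by $K_p$.
\end{proof}

\begin{proposition}\label{p:bound}
If $2m\leqslant k\leqslant2m+2$, then for all $f,g\in\cC^k$,
\begin{equation}\label{e:bound}
\|R_{m,p}(f,g)\|\leqslant Cp^{-k/2}\,\|f\|_{\cC^k}\|g\|_{\cC^k}.
\end{equation}
\end{proposition}

\begin{proof}
Write $R=R_{m,p}$, and assume $\|f\|_{\cC^k}=\|g\|_{\cC^k}=1$. Fix
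$x\in X$. Let $f_x=\sum_ia_i(x)\varphi_i$ and
$g_x=\sum_ja'_j(x)\varphi_j$ be given by Lemma \ref{l:taylor}, and put
$u=f-f_x$, $v=g-g_x$. By bilinearity,
\begin{equation}\label{e:split}
R(f,g)=\sum_{i,j}a_i(x)a'_j(x)\,R(\varphi_i,\varphi_j)+R(u,g)+R(f_x,v).
\end{equation}
For $r\leqslant m$, the operator $C_r$ involves at most $2r\leqslant k$
derivatives of each argument. Since $d$ is bounded, \eqref{e:taylor}
gives
\[
p^{-r}\big(|C_r(u,g)(y)|+|C_r(f_x,v)(y)|\big)
\leqslant Cp^{-r}d(x,y)^{k-2r}\leqslant Cp^{-k/2}w_p(x,y)^k.
\]
Likewise $|u|,|v|\leqslant Cp^{-k/2}w_p(x,\cdot)^k$, while
$|g|,|f_x|\leqslant C$. So Lemma \ref{l:schur} applies to every term of
$R(u,g)$ and $R(f_x,v)$. Apply \eqref{e:split} to a section $s$ and
evaluate at the same point $x$. We get
\begin{equation}\label{e:key}
|R(f,g)s|(x)\leqslant C\sum_{i,j}|R(\varphi_i,\varphi_j)s|(x)
+Cp^{-k/2}\big(K_p^2|s|+K_p^3|s|\big)(x).
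\end{equation}
The constant and the operators in \eqref{e:key} do not depend on $x$.
Taking $L^2$ norms in $x$ therefore gives
\[
\|R(f,g)\|\leqslant C\sum_{i,j}\|R(\varphi_i,\varphi_j)\|+Cp^{-k/2}.
\]
By Theorem \ref{t:smooth} for the $N^2$ fixed pairs
$(\varphi_i,\varphi_j)$, the sum is $O(p^{-m-1})$. Since
$m+1\geqslant k/2$, this proves \eqref{e:bound}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
If $m<\lfloor k/2\rfloor$, then $f,g\in\cC^{2m+2}$, and we apply
\eqref{e:bound} with $2m+2$ in place of $k$.

If $m=\lfloor k/2\rfloor$, then by \eqref{e:bound} the bilinear maps
$p^{k/2}R_{m,p}$ are uniformly bounded on $\cC^k\times\cC^k$. They tend
to $0$ on smooth pairs by Theorem \ref{t:smooth}, because $k/2<m+1$.
As $\cC^\infty$ is dense in $\cC^k$, they tend to $0$ on all pairs,
uniformly on compact sets.
\end{proof}

The identity for $C_1(f,g)-C_1(g,f)$ extends to $\cC^2$ functions by
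density. Taking $m=1$ we obtain the commutator formula.

\begin{corollary}
For functions $f,g\in\cC^k(X)$, the operator
$[T_{f,p},T_{g,p}]-\frac{\sqrt{-1}}{p}T_{\{f,g\},p}$ has norm
$o(p^{-1})$ if $k=2$, $o(p^{-3/2})$ if $k=3$, and $O(p^{-2})$ if
$k\geqslant4$.
\end{corollary}

\begin{remark}
The same proof shows that in \eqref{e:bound} the product of norms can
be replaced by $M=\sum_{a+b=k}\|f\|_{\cC^a}\|g\|_{\cC^b}$. For $k=2m+2$
this is the form of Charles's estimate \cite[Theorem 1.6]{Ch}, here for
any bundle $E$.

Indeed, view $f\otimes g$ as a section over $X\times X$, of $\cC^k$
norm at most $CM$. The $k$-jets of the $\varphi_i\otimes\varphi_j$ span
at every point. The proof of Lemma \ref{l:taylor}, at the point
$(x,x)$, gives numbers $|c_{ij}(x)|\leqslant CM$ such that
$U=f\otimes g-\sum c_{ij}(x)\varphi_i\otimes\varphi_j$ satisfies
\[
|\nabla^lU(y,z)|\leqslant CM\big(d(x,y)+d(y,z)\big)^{k-l},
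\qquad 0\leqslant l\leqslant k.
\]
Extend $R$ and $C_r$ linearly to finite sums of tensors. Then $C_r$ is
a differential operator of order at most $2r$ on $X\times X$, followed
by restriction to the diagonal. Hence
\begin{align*}
|U(y,z)|&\leqslant CMp^{-k/2}w_p(x,y)^kw_p(y,z)^k,\\
p^{-r}|C_r(U)(y)|&\leqslant CMp^{-k/2}w_p(x,y)^k.
\end{align*}
As in Lemma \ref{l:schur}, it follows that
$|R(U)s|(x)\leqslant CMp^{-k/2}(K_p^2|s|+K_p^3|s|)(x)$. So
\eqref{e:key} holds with $CM$ in place of $C$, and we conclude as
before.
\end{remark}

\section{Kernels and traces}\label{s3}

The same substitution gives the expansion of the kernel on the
diagonal.

\begin{theorem}\label{t:kernel}
For $k\in\N$ and $f\in\cC^k$, set
\[
Q_p(f)(x)=p^{-n}T_{f,p}(x,x)
-\sum_{r=0}^{\lfloor k/2\rfloor}\bb_{r,f}(x)p^{-r}.
\]
Then $\sup_X|Q_p(f)|\leqslant Cp^{-k/2}\|f\|_{\cC^k}$. Moreover
$\sup_X|Q_p(f)|=o(p^{-k/2})$, uniformly on compact subsets of $\cC^k$.
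\end{theorem}

\begin{proof}
By Lemma \ref{l:order}, $\bb_{r,f}(x)=\bb_{r,f_x}(x)$ for
$2r\leqslant k$. Hence
\[
Q_p(f)(x)=\sum_ia_i(x)\,Q_p(\varphi_i)(x)+p^{-n}T_{f-f_x,p}(x,x).
\]
By Theorem \ref{t:smoothdiag}, the sum is at most
$Cp^{-\lfloor k/2\rfloor-1}\|f\|_{\cC^k}$. By \eqref{e:mom} and
\eqref{e:taylor}, the last term is at most
\[
C\int_X|P_p(x,y)|\,|(f-f_x)(y)|\,dv_X(y)\leqslant Cp^{-k/2}\|f\|_{\cC^k}.
\]
The second assertion follows by density, as for Theorem \ref{t:main}.
\end{proof}

\begin{theorem}\label{t:trace}
For symbols $f_1,\dots,f_q$, uniformly in $x\in X$,
\begin{align*}
p^{-n}(T_{f_1,p}\cdots T_{f_q,p})(x,x)
&=(f_1\cdots f_q)(x)\,\bb_0(x)+\varepsilon_p(x),\\
p^{-n}\tr(T_{f_1,p}\cdots T_{f_q,p})
&=\int_X\tr[f_1\cdots f_q]\,\frac{\omega^n}{n!}+\varepsilon'_p.
\end{align*}
Both errors are $o(1)$ uniformly for $f_i$ in a compact subset of
$\cC^0$. For $k=1,2$, they are $O(p^{-k/2})$ uniformly for $f_i$ in a
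bounded subset of $\cC^k$.
\end{theorem}

\begin{proof}
Use Theorem \ref{t:main} for $k=0$, and \eqref{e:bound} with $m=0$ for
$k=1,2$. By induction on $q$, the norm of
$T_{f_1,p}\cdots T_{f_q,p}-T_{f_1\cdots f_q,p}$ has the stated size.
Now \eqref{e:diag} and Theorem \ref{t:kernel} give the first formula.
Its trace, integrated over $X$, gives the second.
\end{proof}

\begin{corollary}\label{c:two}
For $f,g\in\cC^k$, uniformly on $X$,
\[
p^{-n}(T_{f,p}T_{g,p})(x,x)
=\sum_{r+s\leqslant\lfloor k/2\rfloor}\bb_{s,C_r(f,g)}(x)\,p^{-r-s}
+o(p^{-k/2}).
\]
\end{corollary}

\begin{proof}
Combine Theorem \ref{t:main} and \eqref{e:diag} with
Theorem \ref{t:kernel} for $C_r(f,g)\in\cC^{k-2r}$.
\end{proof}

\begin{remark}
These statements contain \cite[Theorems 2.3, 2.5, 2.8 and Remarks 2.4,
2.6]{BMMP}, including the uniformity over the families
$\mathscr A^k$ considered there. Put $\tilde f=f/(1+\|f\|_{\cC^0})$.
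\begin{itemize}
\item If the $f$ are equicontinuous, the $\tilde f$ are relatively
compact in $\cC^0$ by the Arzel\`a--Ascoli theorem.
\item If the $\nabla f$ are uniformly bounded, the $\tilde f$ are
bounded in $\cC^1$.
\item If in addition the $\nabla^2f$ are equicontinuous, then they are
uniformly bounded, as one sees by integrating them along geodesics of a
fixed small length. So the $\tilde f$ are relatively compact in $\cC^2$.
\end{itemize}
For uniformly bounded families the same conclusions hold for the $f$
themselves.
\end{remark}

\section{The norm of a Toeplitz operator}\label{s4}

In \cite[Theorem 4.1]{BMMP} the next result is obtained with peak
sections, assuming that $|f|$ attains its essential supremum at a point
where $f$ is continuous. We use instead the familiar lower bound by the
Berezin transform (cf.\ \cite{Be,KS}), which is \eqref{e:diag}, and no
continuity is needed. For real-valued $f$ in the holomorphic setting,
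the result also follows from the convergence of spectral measures, see
\cite[Proposition 5.12]{Fi}.

\begin{theorem}
For every $f\in L^\infty(X,\End(E))$ we have
$\lim_{p\to\infty}\|T_{f,p}\|=\|f\|_\infty$.
\end{theorem}

\begin{proof}
Clearly $\|T_{f,p}\|\leqslant\|f\|_\infty$. Let $x$ be a Lebesgue point
of $f$. Choose $\varphi\in\cC^\infty$ with $\varphi(x)=f(x)$, and put
$u=f-\varphi$. For $t>0$ we have $w_p(x,\cdot)\geqslant t$ outside
$B(x,t/\sqrt p)$, so \eqref{e:mom} gives
\[
p^{-n}|T_{u,p}(x,x)|\leqslant Cp^n\int_{B(x,t/\sqrt p)}|u|\,dv_X
+\frac Ct\,\|u\|_\infty.
\]
For fixed $t$, the first term tends to $0$ as $p\to\infty$. Since $t$
is arbitrary, the left side tends to $0$. Theorem \ref{t:smoothdiag},
applied to $\varphi$ and to $1$, now shows that
$p^{-n}T_{f,p}(x,x)\to f(x)\bb_0(x)$ and $p^{-n}P_p(x,x)\to\bb_0(x)$.
By \eqref{e:diag},
\[
\liminf_{p\to\infty}\|T_{f,p}\|\geqslant
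\frac{|f(x)\bb_0(x)|}{|\bb_0(x)|}=|f(x)|.
\]
Almost every $x$ is a Lebesgue point, so the theorem follows.
\end{proof}

\begin{remark}
For $f\in\cC^k$ with $k=1,2$, inequality \eqref{e:diag} and
Theorem \ref{t:kernel} give the rate
$\|T_{f,p}\|\geqslant\|f\|_\infty-Cp^{-k/2}\|f\|_{\cC^k}$. Compare
\cite[\S4]{BMMP} and property (P1) of \cite{CP}.
\end{remark}

\end{document}
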